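# A short proof that long sequence spaces have the SHAI property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horváth and Kania proved that every surjective algebra homomorphism $\mathcal B(X)\to\mathcal B(Y)$, with $Y\ne0$, is injective when $X$ is $c_0(\Gamma)$, $\ell_\infty^c(\Gamma)$ or $\ell_p(\Gamma)$, $1\le p<\infty$. We give a short, self-contained proof that uses no induction on cardinals, no classification of ideals and no theorem on complemented subspaces. The same proof covers $\ell_\infty(\Gamma)$, which answers one of their questions.

## 1. Introduction

Scalars are real or complex, and $\mathcal B(X)$ is the algebra of bounded operators on a Banach space $X$. The space $X$ has the *SHAI property* if, for every non-zero Banach space $Y$, every surjective algebra homomorphism $\mathcal B(X)\to\mathcal B(Y)$ is injective. Continuity is not assumed. We write $\ell_\infty^c(\Gamma)$ for the space of countably supported elements of $\ell_\infty(\Gamma)$.

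**Theorem.** *For every infinite set $\Gamma$, the spaces $c_0(\Gamma)$, $\ell_\infty^c(\Gamma)$ and $\ell_p(\Gamma)$, $1\le p\le\infty$, have the SHAI property.*

### Previous results

Horváth [2] introduced the property and established it for $c_0$, for $\ell_p$ with $1\le p\le\infty$, and for all Hilbert spaces. Horváth and Kania [3, Theorem A] proved the theorem above except for $\ell_\infty(\Gamma)$ with $\Gamma$ uncountable, which they posed as a problem [3, §3.4].

Johnson, Phillips and Schechtman [6] later gave a criterion for the SHAI property, recently extended by Konstantos [7]. It covers the separable spaces $\ell_p$, but neither $c_0$ nor any non-separable space. To my knowledge, the proof in [3] is the only previous proof of the full Horváth–Kania theorem, and the problem for $\ell_\infty(\Gamma)$ has remained open.

That proof is a transfinite induction on $|\Gamma|$. It relies on:

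- a theorem on the closed ideal generated by an operator that fixes a copy of a long sequence space, derived from results of Rosenthal [9] and from complementation theorems;
- results of Johnson, Kania and Schechtman [5] on maximal ideals and on ideals indexed by limit cardinals;
- the theory of inessential operators, and the identification of the maximal ideals of $\mathcal B(c_0)$ and $\mathcal B(\ell_p)$, $1\le p\le\infty$;
- B. E. Johnson's automatic continuity theorem.

For $c_0(\Gamma)$ and $\ell_p(\Gamma)$, $p<\infty$, one could instead start from Daws's classification of closed ideals [1], but this moves the work into the classification.

### What is new

The proof below quotes none of these results. It needs only the Hahn–Banach theorem, the Neumann series, Zorn's lemma and the equality $|A\times A|=|A|$ for infinite $A$.

Instead of identifying the kernel of the homomorphism, we lift a suitable operator on $Y$ and apply an elementary factorisation lemma to the lift. For $c_0(\Gamma)$ and $\ell_p(\Gamma)$, $p<\infty$, a rank-one operator suffices. For $\ell_\infty^c(\Gamma)$ we also lift an explicit operator $Q$, constructed in Step 3 below. This operator is the main new idea. It replaces the structure theory of operators on $\ell_\infty$, and it settles the case of $\ell_\infty(\Gamma)$ with no further work.

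Several ingredients are known, and all are proved here in full. Lemma 1 is a matrix form of Rosenthal's disjointification lemma [9], and the second half of its proof is Kupka's argument [8]. Step 1 is an easy case of a theorem of Johnson [4]. Halving idempotents is used in Horváth's treatment of Hilbert spaces [2], and transporting coordinate projections to $Y$ is used in [6]. A maximal disjoint family like the one in Step 4 appears in [5, Proposition 3.1].

## 2. A factorisation lemma

From now on, $X$ is one of the spaces in the theorem. We write $e_i$ and $e_i^*$ for the unit vectors and the coordinate functionals. For $A\subseteq\Gamma$, the projection $P_A$ is multiplication by the indicator function of $A$. Sums of disjointly supported functions are taken pointwise.

**Lemma 1.** *Let $A\subseteq\Gamma$ be infinite, and let $V\in\mathcal B(X)$ satisfy $e_i^*Ve_i=0$ for all $i\in A$. Then there is $K\subseteq A$ with $|K|=|A|$ and $\|P_KVP_K\|\le\frac12$.*

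*Proof.* Suppose first that $X=\ell_p(\Gamma)$ with $1<p<\infty$. Put $v_{ij}=|e_i^*Ve_j|$. Every row and every column of this matrix lies in $c_0(\Gamma)$, and so has countable support. By Zorn's lemma, choose a maximal set $K\subseteq A$ such that
$$\sum_{i,j\in F}v_{ij}<\tfrac12\qquad\text{for every finite }F\subseteq K .$$
Then $\|P_KVP_K\|\le\frac12$. If $K$ were finite, we could enlarge it by some $j\in A\setminus K$ for which $\sum_{i\in K}(v_{ij}+v_{ji})$ is small enough. So $K$ is infinite. By maximality, each $j\in A\setminus K$ satisfies $v_{ij}+v_{ji}>0$ for some $i\in K$. Hence $|A|\le\aleph_0|K|=|K|$.

In the remaining cases, define for $i\in A$ and $K\subseteq A$
$$m_i(K)=\begin{cases}\|P_KVe_i\|&\text{if }X=\ell_1(\Gamma),\\ \|e_i^*VP_K\|&\text{if }X\text{ has the supremum norm.}\end{cases}$$
Each $m_i$ is non-negative and finitely additive, $m_i(\{i\})=0$, and
$$N(K):=\|P_KVP_K\|=\sup_{i\in K}m_i(K).$$
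Call $K\subseteq A$ *full* if $|K|=|A|$, and suppose that $N(K)>\frac12$ for every full $K$. Given a full $K$, partition it into full sets $K_a$, $a\in A$, and choose $i_a\in K_a$ with $m_{i_a}(K_a)>\frac12$. The set $K'=\{i_a:a\in A\}$ is full and meets $K_a$ only in $i_a$. Therefore
$$m_{i_a}(K')\le m_{i_a}(K)-m_{i_a}(K_a)\le N(K)-\tfrac12\qquad(a\in A).$$
Thus $N(K')\le N(K)-\frac12$. Finitely many repetitions make $N$ negative, which is absurd. $\square$

**Lemma 2.** *Let $A\subseteq\Gamma$ be infinite, let $(A_i)_{i\in A}$ be pairwise disjoint subsets of $\Gamma$, and let $T\in\mathcal B(X)$ satisfy $\inf_{i\in A}\|P_{A_i}TP_{A_i}\|>0$. Then there are $R,S\in\mathcal B(X)$ and $K\subseteq A$ with $|K|=|A|$ such that*
$$RTS=P_K\qquad\text{and}\qquad \operatorname{rank}(P_{A_i}S)\le1\quad(i\in A).$$

*Proof.* Choose unit vectors $x_i=P_{A_i}x_i$ and uniformly bounded functionals $f_i=f_iP_{A_i}$ with $f_i(Tx_i)=1$. Since the sets $A_i$ are disjoint, the formulas
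$$S_0x=\sum_{i\in A}x(i)\,x_i,\qquad R_0x=\sum_{i\in A}f_i(x)\,e_i$$
define bounded operators on $X$. (For $R_0$, note that $\sum_i\|P_{A_i}x\|e_i$ belongs to $X$ and has norm at most $\|x\|$.)

Lemma 1 applies to $V=I-R_0TS_0$ and gives a set $K$. The operator $G=I-P_KVP_K$ is invertible, and $GP_K=P_KR_0TS_0P_K$. Take $R=G^{-1}P_KR_0$ and $S=S_0P_K$. Then $RTS=P_K$, and the range of $P_{A_i}S$ lies in the span of $x_i$. $\square$

## 3. Proof of the theorem

Suppose that $Y\ne0$ and that $\psi\colon\mathcal B(X)\to\mathcal B(Y)$ is a surjective homomorphism which is not injective.

An infinite set $A\subseteq\Gamma$ can be partitioned into sets $A_i$, $i\in A$, each of cardinality $|A|$. Fix bijections $A\to A_i$. Let $J_i\in\mathcal B(X)$ move the coordinates in $A$ to $A_i$, and let $L_i\in\mathcal B(X)$ move them back, both operators erasing all other coordinates. These are contractions, and
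$$L_jJ_i=\delta_{ij}P_A,\qquad J_i=P_{A_i}J_i,\qquad L_i=L_iP_{A_i}.\tag{1}$$

### Step 1. The homomorphism $\psi$ is bounded.

Use (1) with $A=\Gamma$, and regard $\mathbb N$ as a subset of $\Gamma$. If $\psi$ is unbounded, choose $T_n\in\mathcal B(X)$ with
$$\|T_n\|\le2^{-n},\qquad \|\psi(T_n)\|>n\,\|\psi(L_n)\|\,\|\psi(J_n)\|.$$
Put $T=\sum_nJ_nT_nL_n$. Then $T_n=L_nTJ_n$, so $\|\psi(T)\|>n$ for every $n$, which is impossible.

### Step 2. Ranks.

*The homomorphism $\psi$ annihilates all finite-rank operators.* Indeed, take $0\ne W\in\ker\psi$, and choose $u\in X$ and $h\in X^*$ with $h(Wu)=1$. Every rank-one operator $x\otimes f\colon z\mapsto f(z)x$ equals $(x\otimes h)W(u\otimes f)$, so it lies in $\ker\psi$.

For $A\subseteq\Gamma$, put
$$r(A)=\operatorname{rank}\psi(P_A)\in\{0,1,2,\dots,\infty\}.$$
This is additive on disjoint sets. It depends only on $|A|$, because $P_A$ and $P_B$ factor through each other when $|A|=|B|$. We have just seen that $r(A)=0$ for finite $A$. An infinite $A$ splits into two sets of cardinality $|A|$, so $r(A)=2r(A)$. Hence
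$$r(A)\in\{0,\infty\}\qquad\text{for every }A\subseteq\Gamma.\tag{2}$$

### Step 3. The spaces $\ell_\infty^c(\Gamma)$ and $\ell_\infty(\Gamma)$.

*Suppose that $X=\ell_\infty^c(\Gamma)$ and $A\subseteq\Gamma$ is countably infinite, or that $X=\ell_\infty(\Gamma)$ and $A=\Gamma$. Then $r(A)=0$.*

Suppose not. Choose $y\in Y$ and $g\in Y^*$ with $\psi(P_A)y=y$ and $g(y)=1$, and take $A_i,J_i,L_i$ as in (1). Every bounded function supported in $A$ belongs to $X$. We therefore have bounded linear maps
$$D\colon\ell_\infty(A)\to\mathcal B(X),\qquad D(c)x=\sum_{i\in A}c_i\,J_ix,$$
$$\Phi\colon Y\to\ell_\infty(A),\qquad \Phi z=\big(g(\psi(L_i)z)\big)_{i\in A}.$$
Define $Q\in\mathcal B(Y)$ by
$$Qz=\psi\big(D(\Phi z)\big)\,y ,$$
and use surjectivity to choose $T\in\mathcal B(X)$ with $\psi(T)=Q$.

Put $y_i=\psi(J_i)y$. By (1), $\Phi y_i=e_i$. Thus $y_i\neq0$, and $Qy_i=y_i$ because $D(e_i)=J_i$. Also $\psi(P_{A_i})y_i=y_i$. So $\psi(P_{A_i}TP_{A_i})$ fixes a non-zero vector, and
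$$\|P_{A_i}TP_{A_i}\|\ge1/\|\psi\|\qquad(i\in A).$$

Take $R,S,K$ from Lemma 2. Each operator $L_iS=L_iP_{A_i}S$ has rank at most one, so $\psi(L_i)\psi(S)=0$ by Step 2. Hence $\Phi\psi(S)=0$, and so $Q\psi(S)=0$. It follows that
$$\psi(P_K)=\psi(R)\,Q\,\psi(S)=0 .$$
Thus $r(A)=r(K)=0$, contrary to our assumption. This proves the claim.

For $X=\ell_\infty(\Gamma)$, the claim says that $\psi(I)=0$. Then $\psi=0$, which contradicts surjectivity and proves the theorem for this space.

### Step 4. Conclusion for $c_0(\Gamma)$, $\ell_\infty^c(\Gamma)$ and $\ell_p(\Gamma)$, $p<\infty$.

Let *small* mean "countable" if $X=\ell_\infty^c(\Gamma)$, and "finite" otherwise. By Steps 2 and 3, $r(B)=0$ for every small $B\subseteq\Gamma$. Vectors with small support are dense in $X$, so
$$\|W\|=\sup_{B\text{ small}}\|P_BWP_B\|\qquad(W\in\mathcal B(X)).\tag{3}$$

Choose $T\in\mathcal B(X)$ such that $\psi(T)$ has rank one and $\|\psi(T)\|>\|\psi\|$. By Zorn's lemma, there is a maximal family $\mathcal F$ of pairwise disjoint small sets $B$ satisfying $\|P_BTP_B\|>1$. Let $A$ be its union.

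We claim that $r(A)=0$. If $\mathcal F$ is finite, this holds because $A$ is small. If $\mathcal F$ is infinite, then $|\mathcal F|=|A|$, since its members are disjoint, non-empty and countable. We may then index $\mathcal F$ by $A$, and Lemma 2 gives $P_K=RTS$ with $|K|=|A|$. Consequently
$$r(A)=r(K)\le\operatorname{rank}\psi(T)=1,$$
and (2) proves the claim.

Since $\psi(P_A)=0$, the operator $W=(I-P_A)T(I-P_A)$ satisfies $\psi(W)=\psi(T)$. Hence $\|W\|>1$. By (3), there is a small set $B$ with
$$\|P_{B\setminus A}\,T\,P_{B\setminus A}\|=\|P_BWP_B\|>1 .$$
The set $B\setminus A$ is non-empty, small and disjoint from every member of $\mathcal F$. It can therefore be added to $\mathcal F$, contradicting maximality. $\blacksquare$
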